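\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ini}{\operatorname{in}}

\newtheorem{tw}{\textsc{Theorem}}[section]
\newtheorem{wn}[tw]{\textsc{Corollary}}
\newtheorem{lem}[tw]{\textsc{Lemma}}
\newtheorem{prop}[tw]{\textsc{Proposition}}
\theoremstyle{definition}
\newtheorem{df}[tw]{\textsc{Definition}}
\numberwithin{equation}{section}

\begin{document}
\title{Tangent Milnor fibres and simultaneous resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Milnor fibre of the initial form of a complex analytic function $f\colon(\cc^n,0)\to(\cc,0)$ has constant homotopy type in every family that admits a simultaneous embedded resolution. For $n\geq 4$, its diffeomorphism type is constant too. This establishes, for such families, a conjecture of Budur, Fern\'andez de Bobadilla, L\^e and Nguyen. It follows that, for inner non-degenerate functions, this Milnor fibre is determined by the diagram. We also show that the analogous statement for contact loci of higher order is false.
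\end{abstract}

\maketitle

\section{Introduction}

The first approximation to a complex analytic function $f\colon(\cc^n,0)\to(\cc,0)$ is its \emph{initial form} $\ini(f)$, the non-zero homogeneous part of lowest degree in its Taylor series. The degree of this form is the multiplicity of $f$, and its zero set is the tangent cone. The tangent cone behaves badly under equisingular deformations. Answering a question of O.~Zariski, J.~Fern\'andez de Bobadilla \cite{FB} showed that the topology of the projectivized tangent cone can change in a topologically trivial family. N.~Budur, J.~Fern\'andez de Bobadilla, Q.~T.~L\^e and H.~D.~Nguyen \cite{BFLN} proposed to look instead at the \emph{tangent Milnor fibre}
\begin{equation*}
M(f):=\{x\in\cc^n\,;\,\ini(f)(x)=1\}.
\end{equation*}
They conjectured that topologically equivalent functions have homotopy equivalent tangent Milnor fibres. By a theorem of J.~E.~Sampaio \cite{S}, the equality of the Euler characteristics alone is equivalent to Zariski's multiplicity conjecture for right equivalence.

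More is known for families. J.~Fern\'andez de Bobadilla and T.~Pe\l ka \cite{FP} proved that a $\mu$-constant family of isolated singularities is equimultiple, and that the homology groups of its tangent Milnor fibres are constant (see \cite[Remark~8.2]{FP} and \cite{S}). Their isomorphisms come from Floer homology and say nothing about the fundamental group. Since the tangent cone is often non-normal, or even non-reduced, $M(f)$ need not be simply connected.

In this paper, we prove the conjectured homotopy equivalence for every family that admits a simultaneous embedded resolution (Theorem~\ref{mt}). The dimension is arbitrary and the singularities need not be isolated. For $n\geq 4$, we even obtain a diffeomorphism. The resolution is not required to dominate the blow-up of the origin. Thus the theorem applies to families of Brian\c con--Speder type \cite{BS}, in which the tangent cone may degenerate and its complement may not appear in the resolution at all. We do not settle the case of an arbitrary $\mu$-constant family.

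As a corollary, two functions that are inner non-degenerate, in the sense of C.~T.~C.~Wall \cite{W}, with respect to one diagram have homotopy equivalent tangent Milnor fibres (Corollary~\ref{cor-inner}). Their own Newton diagrams may differ, and so may the Newton polytopes of their initial forms.

Up to an affine factor, $M(f)$ is the first non-empty contact locus of $f$. A resolution cuts each contact locus into smooth pieces \cite{DL,ELM,BFLN}, and in a simultaneous resolution these pieces have constant homotopy type. The difficulty is to control how they are glued. For the first contact locus this is possible because the locus is smooth. For the higher ones it is not: even the number of connected components can jump (Proposition~\ref{prop-higher}).

Sections~\ref{sect-tmf} and~\ref{sect-sr} contain the definitions and the results from the literature that we use. The main theorem is stated in Section~\ref{sect-mt}, and its corollaries in Section~\ref{sect-cor}. Section~\ref{sect-ex} gives two examples. The theorem and the first corollary are proved in Sections~\ref{pmt} and~\ref{pcor}. A gluing lemma is left to the appendix.

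\section{Tangent Milnor fibres and contact loci}\label{sect-tmf}

Throughout, $n\geq 2$, and $f\colon(\cc^n,0)\to(\cc,0)$ is a non-zero germ.

\subsection{The tangent Milnor fibre}\label{sub-tmf}
Let $m$ be the multiplicity of $f$. By Euler's identity, $M(f)$ is a smooth affine variety of dimension $n-1$. The group of $m$th roots of unity acts freely on it, and multiplication by $e^{2\pi i/m}$ is the \emph{monodromy}. The quotient is the complement of the projectivized tangent cone,
\begin{equation*}
U(f):=\{[x]\in\pp^{n-1}\,;\,\ini(f)(x)\neq 0\}.
\end{equation*}
A change of coordinates acts on $\ini(f)$ through its linear part, so it does not change $M(f)$ or $U(f)$ up to isomorphism.

\subsection{Contact loci}
We identify an $l$-jet of an arc through the origin with a polynomial
\begin{equation*}
\gamma(s)=\gamma_1s+\cdots+\gamma_ls^l,\qquad \gamma_i\in\cc^n.
\end{equation*}
For $1\leq m\leq l$, the (restricted) \emph{contact locus} of order $m$ is
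\begin{equation*}
X_m^l(f):=\{\gamma\,;\,f(\gamma(s))\equiv s^m \bmod s^{m+1}\}.
\end{equation*}
Increasing $l$ multiplies it by an affine space. If $f$ has multiplicity at least $m$, and $p$ is its homogeneous part of degree $m$, then
\begin{equation}\label{first}
X_m^l(f)=\{\gamma_1\in\cc^n\,;\,p(\gamma_1)=1\}\times\cc^{n(l-1)}.
\end{equation}

\section{Simultaneous resolutions and inner non-degeneracy}\label{sect-sr}

Let $B\subseteq\cc^n$ be an open neighbourhood of the origin and let $D\subseteq\cc$ be an open disc. A \emph{family} is a holomorphic function $F\colon B\times D\to\cc$ such that each $f_t:=F(\cdot,t)$ vanishes at $0$ and has a non-zero germ there. For a space $Z$ over $D$, we write $t$ for the map to $D$ and $Z_t$ for its fibres.

\subsection{Simultaneous resolutions}\label{sub-sr}

\begin{df}\label{def-sr}
A \emph{simultaneous embedded resolution} of $F$ is a projective bimeromorphic morphism $\pi\colon Y\to B\times D$, with $Y$ a complex manifold, such that:
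\begin{enumerate}
\item $\pi$ is an isomorphism over the complement of $F^{-1}(0)$;
\item $(F\circ\pi)^{-1}(0)$ is a simple normal crossing divisor $\bigcup_iE_i$, and the set $E:=\pi^{-1}(\{0\}\times D)$ is a union of some of the $E_i$;
\item $t$ is a submersion on $Y$ and on every non-empty $E_I:=\bigcap_{i\in I}E_i$.
\end{enumerate}
If such a $\pi$ exists, we call the family \emph{equiresoluble}.
\end{df}

We write $\sum_iN_iE_i$ for the divisor of $F\circ\pi$, and $E_I^\circ:=E_I\setminus\bigcup_{i\notin I}E_i$.

Projectivity is used in the following standard way. After shrinking $B$ around $0$, and $D$ around any given point, there are finitely many $E_i$, and there is an ideal $\mathfrak a=(a_0,\ldots,a_r)$ on $B\times D$ such that
\begin{equation}\label{ample}
\mathfrak a\,\mathcal O_Y=\mathcal O_Y\Big(-\sum_ib_iE_i\Big),\qquad b_i\geq 0,
\end{equation}
and $(\pi,[a_0:\cdots:a_r])$ is a closed embedding of $Y$ in $B\times D\times\pp^r$. Indeed, since $B\times D$ is smooth, a relatively very ample line bundle is given, locally on $B\times D$, by a divisor with exceptional support. Its sections are functions holomorphic outside a set of codimension at least two, hence holomorphic on $B\times D$.

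\subsection{Canonical resolution}\label{sub-can}
We use resolution of singularities in the form given by E.~Bierstone and P.~Milman \cite{BM}. Let $Z$ be a reduced complex space and $H\subseteq Z$ the nowhere dense zero set of a holomorphic function. Resolve $Z$ canonically, and then take the canonical embedded resolution of the reduced preimage of $H$. Near a given compact subset of $Z$, this gives a projective morphism $Z'\to Z$ with the following properties:
\begin{enumerate}
\item $Z'$ is smooth, and the preimage of $H\cup\operatorname{Sing}Z$ is a simple normal crossing divisor whenever $\operatorname{Sing}Z\subseteq H$;
\item the morphism is an isomorphism outside $\operatorname{Sing}Z\cup\operatorname{Sing}H$;
\item every isomorphism between open subsets of $Z$ that preserves $H$ lifts to their preimages in $Z'$.
\end{enumerate}

\subsection{Inner non-degeneracy}\label{sub-inner}
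The references here are \cite{W} and \cite{BGM}. A \emph{diagram} is a polyhedron of the form
\begin{equation*}
\Gamma_{\!+}=\{a\in\rr_+^n\,;\,\langle w,a\rangle\geq 1\text{ for all }w\in W\},
\end{equation*}
where $W$ is a finite non-empty subset of $\qq_{>0}^n$. Its vertices need not be integral. A compact face of $\Gamma_{\!+}$ is \emph{inner} if it lies in no coordinate hyperplane. For $f=\sum_ac_ax^a$ and a compact face $\tau$, put $f_\tau:=\sum_{a\in\tau}c_ax^a$.

\begin{df}\label{def-inner}
The function $f$ is \emph{inner non-degenerate} with respect to $\Gamma_{\!+}$ if its support lies in $\Gamma_{\!+}$ and $df_\tau(c)\neq 0$ for every inner face $\tau$ and every $c\in\cc^n$ such that $\tau$ meets the subspace
\begin{equation*}
\{a\in\rr^n\,;\,a_j=0\text{ for all $j$ with }c_j=0\}.
\end{equation*}
\end{df}

A convenient function that is non-degenerate in Kouchnirenko's sense is inner non-degenerate with respect to its Newton polyhedron. If $W=\{w\}$, the inner non-degenerate functions are exactly the semi-weighted homogeneous functions of weights $w$ and degree $1$. No condition is imposed on the faces contained in coordinate hyperplanes. This is why the tangent cone can vary.

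\section{The tangent Milnor fibre in an equiresoluble family}\label{sect-mt}

We keep the notation of Sections~\ref{sect-tmf} and~\ref{sect-sr}.

\begin{tw}\label{mt}
Let $\{f_t\}_{t\in D}$ be an equiresoluble family, and let $t,t'\in D$.
\begin{enumerate}
\item The functions $f_t$ and $f_{t'}$ have the same multiplicity, and there is a homotopy equivalence $M(f_t)\to M(f_{t'})$ that commutes with the monodromies up to homotopy. The complements $U(f_t)$ and $U(f_{t'})$ are homotopy equivalent as well.
\item If $n\geq 4$, then $M(f_t)$ is diffeomorphic to $M(f_{t'})$, and $U(f_t)$ is diffeomorphic to $U(f_{t'})$.
\end{enumerate}
\end{tw}

In particular, the fundamental group of the complement of the projectivized tangent cone is constant, although the degree of the reduced tangent cone need not be (see Section~\ref{ex-one}). The proof, given in Section~\ref{pmt}, uses no Floer theory.

\section{Corollaries}\label{sect-cor}

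The main application is to Newton diagrams.

\begin{wn}\label{cor-inner}
Let $f,g\colon(\cc^n,0)\to(\cc,0)$ be inner non-degenerate with respect to the same diagram. Then $M(f)$ and $M(g)$ are homotopy equivalent, compatibly with the monodromies, and so are $U(f)$ and $U(g)$. If $n\geq 4$, the manifolds in each pair are diffeomorphic.
\end{wn}

We prove this in Section~\ref{pcor}, by joining $f$ to $g$ through equiresoluble families.

By a theorem of A.~N.~Varchenko \cite{V}, every member of a small $\mu$-constant deformation of a weighted homogeneous isolated singularity is right equivalent to a semi-weighted homogeneous function with the same weights and degree. The case $W=\{w\}$ of Corollary~\ref{cor-inner} therefore gives the following.

\begin{wn}
Let $\{f_t\}$ be a $\mu$-constant deformation of a weighted homogeneous isolated singularity $f_0$. Then the conclusions of Theorem~\ref{mt} hold for all small $t$ and $t'$.
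\end{wn}

An initial form is not affected by adding high powers of the coordinates. So the Iomdine--L\^e device for isolating a singularity (see \cite[Chapter~4]{M}) carries Corollary~\ref{cor-inner} over to non-isolated singularities.

\begin{wn}
Let $f$ and $g$ be non-zero germs, and let $\alpha_1,\ldots,\alpha_d$ be integers greater than their multiplicities. If
\begin{equation*}
f+x_1^{\alpha_1}+\cdots+x_d^{\alpha_d}\quad\text{and}\quad g+x_1^{\alpha_1}+\cdots+x_d^{\alpha_d}
\end{equation*}
are inner non-degenerate with respect to the same diagram, then the conclusions of Corollary~\ref{cor-inner} hold for $f$ and $g$.
\end{wn}

\section{Examples}\label{sect-ex}

\subsection{A degenerating tangent cone}\label{ex-one}
The polynomials
\begin{equation*}
f_t=xz^3+ty^2z^2+y^5+x^{10}
\end{equation*}
are weighted homogeneous of degree $10$ for the weights $(1,2,3)$. They have an isolated singularity for small $t$, so Corollary~\ref{cor-inner} applies. The initial form is $z^2(xz+ty^2)$. Its zero set in $\pp^2$ is a line and a conic for $t\neq 0$, and a pair of lines for $t=0$. Thus the family of tangent cones is not equisingular. In this case the conclusion is visible directly: solving for $x$ gives $M(f_t)\cong\cc^*\times\cc$.

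Applied to $f_t+u^4$, the corollary shows that the threefolds
\begin{equation*}
\{xz^3+y^2z^2+u^4=1\}\quad\text{and}\quad\{xz^3+u^4=1\}
\end{equation*}
in $\cc^4$ are diffeomorphic.

\subsection{Higher contact loci}
In view of \eqref{first}, one might expect all the contact loci of an equiresoluble family to have constant homotopy type. This fails already for cones over plane quartics.

\begin{prop}\label{prop-higher}
Let $h$ be a quartic form defining a smooth curve $C\subseteq\pp^2$, and let $l\geq 8$. If some line meets $C$ in a single point, then $X_8^l(h)$ is connected. Otherwise it has two connected components.
\end{prop}

\begin{proof}
A jet in $X_8^l(h)$ has order $1$ or $2$. The jets of order $2$ form the closed connected set $X''=\{\gamma_1=0,\ h(\gamma_2)=1\}$. The jets of order $1$ form the set $X'$ of all $\gamma=s\,u(s)$, with $u=u_0+u_1s+\cdots$, such that
\begin{equation*}
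u_0\neq 0\quad\text{and}\quad h(u(s))\equiv s^4\bmod s^5.
\end{equation*}
This congruence says that $h(u_0)=0$, and it imposes on each of $u_1,\ldots,u_4$ in turn an affine equation with linear part $dh(u_0)\neq 0$. So $X'$ is a tower of affine bundles over the punctured cone over $C$, and it is connected. It remains to decide when the closure of $X'$ meets $X''$.

A line meets $C$ in a single point if and only if it is spanned by vectors $p\neq 0$ and $v$ with
\begin{equation}\label{hyperflex}
h(p+sv)=s^4.
\end{equation}
Given such vectors, the jet $\varepsilon ps+vs^2$ lies in $X'$ for $\varepsilon\neq 0$ and in $X''$ for $\varepsilon=0$.

Conversely, take a sequence of jets $s\,u(s)$ in $X'$ that converges to a point of $X''$. Then $\varepsilon:=\|u_0\|$ tends to $0$, and $u_1$ tends to a vector $v$. After passing to a subsequence, $u_0/\varepsilon$ tends to a unit vector $p$. The polynomials $u(\varepsilon s)/\varepsilon$ tend to $p+sv$, and they satisfy $h(u(\varepsilon s)/\varepsilon)\equiv s^4\bmod s^5$. In the limit we obtain \eqref{hyperflex}.
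\end{proof}

The Fermat quartic has a line as in the proposition, and a general quartic has none. Smooth quartics form a connected set, and every family of them is simultaneously resolved by the blow-up of the origin. Hence the number of connected components of $X^l_8$ is not constant in equiresoluble families.

\section{Proof of Theorem \ref{mt}}\label{pmt}

Since $D$ is connected, it suffices to prove the theorem near each of its points. So we may shrink $B$ and $D$ and fix an ideal $\mathfrak a$ as in Section~\ref{sub-sr}. Let $m$ be the smallest multiplicity of the functions $f_t$, and let $p_t$ be the homogeneous part of degree $m$ of $f_t$. Put
\begin{equation*}
\cM:=\{(x,t)\in\cc^n\times D\,;\,p_t(x)=1\}.
\end{equation*}
This set is non-empty. By Euler's identity, it is a manifold on which $t$ is a submersion.

We say that a manifold $Z$ over $D$ is \emph{homotopically constant} if $t\colon Z\to D$ is a submersion and every inclusion $Z_t\hookrightarrow Z$ is a homotopy equivalence. Manifolds may have components of different dimensions. Our aim is to show that $\cM$ is homotopically constant.

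Fix $l\geq m\cdot\max\{1,\max_ib_i\}$, and put
\begin{equation*}
\cX:=\{(\gamma,t)\,;\,\gamma\in X_m^l(f_t)\}.
\end{equation*}
By \eqref{first}, $\cX=\cM\times\cc^{n(l-1)}$. Let $\cX^e\subseteq\cX$ be the set of pairs such that $\mathfrak a$ has order $e$ along the arc $s\mapsto(\gamma(s),t)$. This order is upper semicontinuous, so $\cX^e$ is a closed analytic subset of the open set $\bigcup_{e'\leq e}\cX^{e'}$. This is the relative version of the filtration used in \cite{BFLN}.

Similarly, let $\cY$ be the set of $l$-jets of arcs $\delta$ contained in a fibre $Y_t$ and such that
\begin{equation*}
\delta(0)\in E\quad\text{and}\quad F\circ\pi\circ\delta\equiv s^m\bmod s^{m+1}.
\end{equation*}
Let $\cY^e\subseteq\cY$ be the set of jets along which $\mathfrak a\,\mathcal O_Y$ has order $e$. All these analytic sets carry their reduced structures.

We need two lemmas, whose proofs are given at the end of the section.

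\begin{lem}\label{lem-up}
Each $\cY^e$ is a homotopically constant complex manifold, and it is empty for $e>l$.
\end{lem}

\begin{lem}\label{lem-down}
We have $\cX=\cX^0\cup\cdots\cup\cX^l$, and each $\cX^e$ is a homotopically constant complex submanifold of $\cX$.
\end{lem}

\subsection{Proof of assertion (1)}
Put $\cX^{\leq e}:=\cX^0\cup\cdots\cup\cX^e$. This is an open subset of $\cX$, so it is a manifold on which $t$ is a submersion. (This is the step that fails for higher contact loci.) It contains $\cX^e$ as a closed submanifold, with complement $\cX^{\leq e-1}$. By Lemma~\ref{lem-down}, Lemma~\ref{lem-glue} and induction on $e$, it is homotopically constant. Taking $e=l$, we see that $\cX$ is homotopically constant, and hence so is $\cM$.

In particular, no fibre $\cM_t$ is empty. So every $f_t$ has multiplicity $m$, and $\cM_t=M(f_t)$. The homotopy equivalences
\begin{equation*}
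M(f_t)\hookrightarrow\cM\hookleftarrow M(f_{t'})
\end{equation*}
commute with the free action of the $m$th roots of unity. This gives the compatibility with the monodromies. It also shows that the quotient of $\cM$, whose fibres are the $U(f_t)$, is homotopically constant. \qed

\subsection{Proof of assertion (2)}
We use an $h$-cobordism argument, in the manner of L\^e and Ramanujam \cite{LR}. Let $Z$ be $\cM$ or its quotient. Each $Z_t$ is a smooth affine variety of dimension $n-1$. The squared distance to a general point of an ambient affine space is a proper Morse function on $Z_t$, with finitely many critical points, all of index at most $n-1$ (see \cite[\S 7]{Mi}). Call \emph{core} a sublevel set $K$ of this function that contains all the critical points in its interior. Then $Z_t$ is diffeomorphic to the interior of $K$, and also to $K$ with an open collar attached. Moreover, $K$ is obtained from $\partial K$ by attaching cells of dimension at least $n-1\geq 3$. So $\partial K\hookrightarrow K$ induces isomorphisms on $\pi_0$ and $\pi_1$.

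Fix $t_0$ and a core $K_0$ of $Z_{t_0}$. For $t$ near $t_0$, the flow of a vector field lifting a constant field on $D$ embeds $K_0$ in $Z_t$. This embedding is homotopic in $Z$ to the inclusion of $K_0$, so it is a homotopy equivalence. Choose a core $K_1$ of $Z_t$ that contains the image in its interior, and let $N:=K_1\setminus\operatorname{int}K_0$.

By van Kampen's theorem, $N\hookrightarrow K_1$ induces isomorphisms on $\pi_0$ and $\pi_1$. Hence so do the inclusions of $\partial K_0$ and $\partial K_1$ in $N$. Every local system on $N$ therefore extends to $K_1$, and with such coefficients excision gives
\begin{equation*}
H_*(N,\partial K_0)=H_*(K_1,K_0)=0.
\end{equation*}
Thus $\partial K_0\hookrightarrow N$ is a homotopy equivalence. By Poincar\'e--Lefschetz duality, so is $\partial K_1\hookrightarrow N$. So $N$ is an $h$-cobordism of dimension $2n-2\geq 6$. By the weak $h$-cobordism theorem \cite{St}, which holds for any fundamental group, $N\setminus\partial K_1$ is diffeomorphic to $\partial K_0\times[0,\infty)$. Consequently
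\begin{equation*}
Z_t\cong\operatorname{int}K_1\cong K_0\cup\big(\partial K_0\times[0,\infty)\big)\cong Z_{t_0}.
\end{equation*}
The diffeomorphism type of $Z_t$ is therefore locally constant. \qed

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lem-up}]
For $\delta\in\cY$, let $k_i\geq 0$ be the order of contact of $\delta$ with $E_i$. Then $\sum_iN_ik_i=m$. Each $k_i$ is upper semicontinuous and each $N_i$ is positive, so the vector $k=(k_i)$ is locally constant on $\cY$. Let $\cY(k)$ be the open and closed subset where it takes a given value. By \eqref{ample}, the order of $\mathfrak a\,\mathcal O_Y$ on $\cY(k)$ is $\sum_ib_ik_i\leq l$. So it suffices to show that each non-empty $\cY(k)$ is a homotopically constant manifold.

Let $I:=\{i\,;\,k_i>0\}$. Since $\delta(0)\in E$, some $E_i$ with $i\in I$ lies in $E$. Hence $E_I$ is proper over $D$. By Definition~\ref{def-sr}\,(3) and Ehresmann's theorem for a manifold with a normal crossing divisor, $E_I^\circ\to D$ is a trivial $C^\infty$ fibration.

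Near a point of $E_I^\circ$, there are coordinates $(y_1,\ldots,y_n,t)$ on $Y$ in which, after renumbering, $F\circ\pi=\prod_{i\in I}y_i^{N_i}$. In these coordinates, a jet belongs to $\cY(k)$ if and only if
\begin{equation*}
y_i\circ\delta=\xi_is^{k_i}+\cdots\quad(i\in I),\qquad\text{with}\quad\prod_{i\in I}\xi_i^{N_i}=1.
\end{equation*}
All the other coefficients are free. So $\delta\mapsto\delta(0)$ makes $\cY(k)$ a locally trivial holomorphic bundle over $E_I^\circ$. Its fibre is the product of the manifold $\{\prod_i\xi_i^{N_i}=1\}$ with an affine space. As $E_I^\circ$ is homotopically constant, so is $\cY(k)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-down}]
Composing with $\pi$ and truncating gives a holomorphic map $\pi_l\colon\cY\to\cX$ over $D$. For $e\leq l$, whether an ideal has order $e$ along an arc depends only on the $l$-jet of the arc. Hence $\pi_l(\cY^e)\subseteq\cX^e$.

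Conversely, let $(\gamma,t)\in\cX$. The polynomial arc $s\mapsto(\gamma(s),t)$ is not contained in $F^{-1}(0)$, so it lifts uniquely to an arc in $Y_t$. Let $\sigma(\gamma,t)\in\cY$ be the $l$-jet of the lift. Then $\pi_l\circ\sigma=\mathrm{id}$. By Lemma~\ref{lem-up}, it follows that $\cX=\cX^0\cup\cdots\cup\cX^l$ and $\sigma(\cX^e)\subseteq\cY^e$.

The map $\sigma$ need not be continuous on $\cX$, but it is holomorphic on each $\cX^e$. Indeed, in $B\times D\times\pp^r$ the lift of a point of $\cX^e$ is
\begin{equation*}
s\mapsto\big(\gamma(s),\,t,\,[s^{-e}a_0(\gamma(s),t):\cdots:s^{-e}a_r(\gamma(s),t)]\big).
\end{equation*}
The homogeneous coordinates are power series in $s$ whose coefficients are holomorphic in $(\gamma,t)$, and their constant terms do not all vanish.

Thus $\sigma\circ\pi_l$ is a holomorphic idempotent of the manifold $\cY^e$, and $\sigma$ is an isomorphism of $\cX^e$ onto its image. The image of a holomorphic idempotent of a manifold is a submanifold \cite{C}. So $\cX^e$ is a manifold. Since $\pi_l\colon\cY^e\to\cX^e$ is onto and $t\circ\pi_l$ is a submersion, $t$ is a submersion on $\cX^e$.

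Finally, $\sigma$ and $\pi_l$ commute with $t$. So the inclusion $\cX^e_t\hookrightarrow\cX^e$ is a retract of the inclusion $\cY^e_t\hookrightarrow\cY^e$. The latter is a homotopy equivalence by Lemma~\ref{lem-up}, and hence so is the former.
\end{proof}

\section{Proof of Corollary \ref{cor-inner}}\label{pcor}

Let $\Gamma_{\!+}$ be the common diagram. Replacing $f$ and $g$ by Taylor polynomials of high degree changes neither their initial forms nor their face functions. So we may assume that they are polynomials. Put
\begin{equation*}
F(x,t):=f(x)+t\,(g(x)-f(x)),\qquad t\in\cc.
\end{equation*}
We shall find a set $T\subseteq\cc$ with finite complement, containing $0$ and $1$, such that $F$ is equiresoluble over a small disc around each point of $T$. Since $T$ is connected, the corollary then follows from Theorem~\ref{mt}.

We use a toric modification adapted to the coordinate hyperplanes. This idea goes back to M.~Oka \cite{O}; see also \cite{LMS}.

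\subsection{The toric model}
For $u\in\rr_+^n$, let $\ell(u)$ be the minimum of $\langle u,\cdot\rangle$ on $\Gamma_{\!+}$. Let $\Sigma_0$ be the normal fan of $\Gamma_{\!+}$. Its rays are the coordinate rays $e_1,\ldots,e_n$, on which $\ell=0$, and some rays with all coordinates positive, which we call \emph{positive}. A cone of $\Sigma_0$ contains $e_j$ if and only if the corresponding face lies in $\{a_j=0\}$.

Perform the star subdivisions of $\Sigma_0$ at $e_1,\ldots,e_n$, and then at the positive rays. We obtain a simplicial fan $\Sigma$ with the same rays, and the toric morphism $Y_\Sigma\to\cc^n$ is projective (see \cite[Section~11.1]{CLS}). It is an isomorphism outside the origin. The fibre $E_\Sigma$ over the origin is the union of the divisors of the positive rays.

\begin{lem}\label{lem-fan}
Let $u_k$, $k\in K$, be a non-empty set of positive rays of one cone of $\Sigma$. Then the face $\tau$ of $\Gamma_{\!+}$ on which all the $u_k$ attain their minima is inner.
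\end{lem}

\begin{proof}
After a star subdivision at a ray $e$, the rays other than $e$ of any cone span a cone of the previous fan that does not contain $e$. The $u_k$ are rays of one cone of the fan obtained after the first $n$ subdivisions. Apply the remark to $e_n,\ldots,e_1$ in turn. We find that the $u_k$ lie in a cone of $\Sigma_0$ containing no $e_j$. The corresponding face lies in no coordinate hyperplane, and it is contained in $\tau$. Finally, $\tau$ is compact because the $u_k$ are positive.
\end{proof}

\subsection{Good points}
Take a maximal cone of $\Sigma$, with integral generators $u_1,\ldots,u_n$. We choose $u_k=e_j$ on a coordinate ray, and we choose $u_k$ so that $\ell(u_k)\in\zz$ on a positive ray. The formula
\begin{equation*}
x^a=\prod_ky_k^{\langle u_k,a\rangle}
\end{equation*}
presents the corresponding affine open set of $Y_\Sigma$ as the quotient of $\cc^n$ by a finite diagonal group. In this chart,
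\begin{equation*}
F=\Big(\prod_ky_k^{\ell(u_k)}\Big)\,\widetilde F(y,t),
\end{equation*}
where $\widetilde F$ is a polynomial. Put $\theta_k:=y_k\,\partial/\partial y_k$ if $u_k$ is positive, and $\theta_k:=\partial/\partial y_k$ otherwise. Call a point of $Y_\Sigma\times\cc$ \emph{good} if it is the image of a point of some chart at which the functions
\begin{equation}\label{good}
\widetilde F,\ \theta_1\widetilde F,\ \ldots,\ \theta_n\widetilde F
\end{equation}
do not all vanish. The good points form a Zariski open set.

The Jacobian determinant of $y\mapsto x$ is a non-zero constant times a monomial in the $y_k$ with $u_k$ positive. So this map is a local isomorphism wherever these coordinates are non-zero.

We claim that all the points of $E_\Sigma\times\{0\}$ are good. Suppose that the functions \eqref{good} vanish at a point $(y^\circ,0)$ over $E_\Sigma$. The set
\begin{equation*}
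K:=\{k\,;\,u_k\text{ is positive and }y^\circ_k=0\}
\end{equation*}
is non-empty. Let $\tau$ be the inner face given by Lemma~\ref{lem-fan}, and let $q$ be the polynomial obtained from $\widetilde F(y,0)$ by setting $y_k=0$ for all $k\in K$. Then
\begin{equation*}
f_\tau=\Big(\prod_ky_k^{\ell(u_k)}\Big)\,q.
\end{equation*}
Let $y'$ be obtained from $y^\circ$ by replacing the coordinates indexed by $K$ with $1$, and let $c\in\cc^n$ be its image. The polynomial $q$ does not involve these coordinates, so our assumption gives $q(y')=0$ and $dq(y')=0$. As $y\mapsto x$ is a local isomorphism at $y'$, we get $df_\tau(c)=0$.

On the other hand, $c_j=0$ only if $e_j$ is one of the $u_k$. The vertex of $\Gamma_{\!+}$ at which all of $u_1,\ldots,u_n$ attain their minima lies in $\tau$, and it has $a_j=0$ for all these $j$. This contradicts Definition~\ref{def-inner} and proves the claim. The same argument applies to $g$, that is, to $t=1$.

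Let $T$ be the set of $t$ such that all the points of $E_\Sigma\times\{t\}$ are good. Since $E_\Sigma$ is complete, $T$ is Zariski open. It contains $0$ and $1$.

\subsection{The simultaneous resolution}
Fix a point of $T$. By properness, there are a disc $D$ around it and a ball $B$ such that the preimage $Z\subseteq Y_\Sigma\times\cc$ of $B\times D$ consists of good points. Let $H\subseteq Z$ be the zero set of $F$. It contains $E_\Sigma\times D$, and outside this set both $Z$ and $H$ are smooth.

In a chart near a good point, we can write $1=\beta\widetilde F+\sum_k\beta_k\,\theta_k\widetilde F$ with holomorphic coefficients. The vector field
\begin{equation*}
\theta:=\frac{\partial}{\partial t}-\frac{\partial\widetilde F}{\partial t}\sum_k\beta_k\theta_k
\end{equation*}
satisfies $\theta t=1$ and $\theta\widetilde F\in(\widetilde F)$. Since $\ell(u_k)=0$ unless $u_k$ is positive, it also satisfies $\theta F\in(F)$. The functions $t$ and $F$ are invariant under the finite group. So averaging $\theta$ over the stabilizer of the point preserves the relations $\theta t=1$ and $\theta F\in(F)$. The flow of the averaged field descends to $Z$. Thus, near each point of $Z$ and for every small $\varepsilon\in\cc$, there is a local isomorphism of $Z$ that preserves $H$ and carries $t$ to $t+\varepsilon$.

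Let $Y\to Z$ be the canonical resolution of $(Z,H)$ from Section~\ref{sub-can}, after shrinking $B$ and $D$ once more. The composite $\pi\colon Y\to B\times D$ is projective, and it is an isomorphism outside $\{0\}\times D$. The preimage of $\{0\}\times D$ is a divisor, because $E_\Sigma$ is the support of a Cartier divisor on the simplicial toric variety $Y_\Sigma$. So conditions (1) and (2) of Definition~\ref{def-sr} hold.

Suppose that condition (3) fails. Then $t$ has a critical point on some stratum $E_I^\circ$, where $I=\emptyset$ is allowed. The local isomorphisms above lift to $Y$, and they carry strata to strata. So they move this point to critical points with all nearby critical values, contrary to Sard's theorem. Hence $\pi$ is a simultaneous embedded resolution. \qed

\appendix
\section{}

The following elementary lemma was used in the proof of Theorem~\ref{mt}. It requires no properness. The term ``homotopically constant'' is as in Section~\ref{pmt}.

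\begin{lem}\label{lem-glue}
Let $t\colon X\to D$ be a submersion of smooth manifolds, and let $Z\subseteq X$ be a closed submanifold. If $Z$ and $X\setminus Z$ are homotopically constant, then so is $X$.
\end{lem}

\begin{proof}
Since $t$ is a submersion on $Z$, the normal bundle $\nu$ of $Z$ in $X$ restricts on $Z_t$ to the normal bundle of $Z_t$ in $X_t$. Choose a Riemannian metric on $X$. The exponential maps of the fibres $X_t$ give an open tubular neighbourhood $\Omega\cong\nu$ of $Z$ whose projection to $Z$ commutes with $t$.

Thus $\Omega$ and $\Omega\setminus Z$ are fibre bundles over $Z$, and $\Omega_t$ and $\Omega_t\setminus Z_t$ are their restrictions to $Z_t$. As $Z_t\hookrightarrow Z$ is a homotopy equivalence, so are
\begin{equation*}
\Omega_t\hookrightarrow\Omega\quad\text{and}\quad\Omega_t\setminus Z_t\hookrightarrow\Omega\setminus Z.
\end{equation*}
By hypothesis, so is $X_t\setminus Z_t\hookrightarrow X\setminus Z$. The inclusion $X_t\hookrightarrow X$ is therefore a homotopy equivalence over both members of the open cover $\{\Omega,X\setminus Z\}$ and over their intersection. By \cite[Corollary~4K.2]{H}, it is a weak homotopy equivalence. Since both spaces are manifolds, it is a homotopy equivalence.
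\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} E.~Bierstone and P.~D.~Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem{BGM} Y.~Boubakri, G.-M.~Greuel and T.~Markwig, \emph{Invariants of hypersurface singularities in positive characteristic}, Rev. Mat. Complut. \textbf{25} (2012), 61--85.

\bibitem{BS} J.~Brian\c con and J.-P.~Speder, \emph{La trivialit\'e topologique n'implique pas les conditions de Whitney}, C. R. Acad. Sci. Paris S\'er. A \textbf{280} (1975), 365--367.

\bibitem{BFLN} N.~Budur, J.~Fern\'andez de Bobadilla, Q.~T.~L\^e and H.~D.~Nguyen, \emph{Cohomology of contact loci}, J. Differential Geom. \textbf{120} (2022), 389--409.

\bibitem{C} H.~Cartan, \emph{Sur les r\'etractions d'une vari\'et\'e}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{303} (1986), 715.

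\bibitem{CLS} D.~A.~Cox, J.~B.~Little and H.~K.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{DL} J.~Denef and F.~Loeser, \emph{Lefschetz numbers of iterates of the monodromy and truncated arcs}, Topology \textbf{41} (2002), 1031--1040.

\bibitem{ELM} L.~Ein, R.~Lazarsfeld and M.~Musta\c t\u a, \emph{Contact loci in arc spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem{FB} J.~Fern\'andez de Bobadilla, \emph{Answers to some equisingularity questions}, Invent. Math. \textbf{161} (2005), 657--675.

\bibitem{FP} J.~Fern\'andez de Bobadilla and T.~Pe\l ka, \emph{Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families}, Ann. of Math. (2) \textbf{200} (2024), 153--299.

\bibitem{H} A.~Hatcher, \emph{Algebraic topology}, Cambridge Univ. Press, 2002.

\bibitem{LR} L\^e D\~ung Tr\'ang and C.~P.~Ramanujam, \emph{The invariance of Milnor's number implies the invariance of the topological type}, Amer. J. Math. \textbf{98} (1976), 67--78.

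\bibitem{LMS} M.~Leyton-\'Alvarez, H.~Mourtada and M.~Spivakovsky, \emph{Newton non-degenerate $\mu$-constant deformations admit simultaneous embedded resolutions}, Compos. Math. \textbf{158} (2022), 1268--1297.

\bibitem{M} D.~B.~Massey, \emph{L\^e cycles and hypersurface singularities}, Lecture Notes in Math. 1615, Springer, 1995.

\bibitem{Mi} J.~Milnor, \emph{Morse theory}, Ann. of Math. Stud. 51, Princeton Univ. Press, 1963.

\bibitem{O} M.~Oka, \emph{On the weak simultaneous resolution of a negligible truncation of the Newton boundary}, Contemp. Math. \textbf{90} (1989), 199--210.

\bibitem{S} J.~E.~Sampaio, \emph{On the Arnold corank, the Zariski multiplicity, and the tangent Milnor fiber problems}, arXiv:2610.19357.

\bibitem{St} J.~Stallings, \emph{On infinite processes leading to differentiability in the complement of a point}, in: Differential and combinatorial topology, Princeton Univ. Press, 1965, 245--254.

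\bibitem{V} A.~N.~Varchenko, \emph{A lower bound for the codimension of the stratum $\mu=\mathrm{const}$ in terms of the mixed Hodge structure}, Moscow Univ. Math. Bull. \textbf{37} (1982), no.~6, 30--33.

\bibitem{W} C.~T.~C.~Wall, \emph{Newton polytopes and non-degeneracy}, J. Reine Angew. Math. \textbf{509} (1999), 1--19.

\end{thebibliography}

\end{document}
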